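\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2cm}
\begin{center}
{\Large\bf Sharp Limits on the Macroscopic Forces\\
\vspace{0.3cm}
driven by Neutrino Conversion}
\end{center}
\vskip2cm
\begin{abstract}
\noindent
We determine how large a collective force a radially streaming, oscillating
neutrino flux can exert on matter with an arbitrary, time dependent density
profile. The main tool is an exact sum rule. For two flavours it shows that
the conversion probabilities of neutrinos and antineutrinos over a distance
$L$, added and integrated over energy, never exceed their vacuum value
$\frac{\pi}{4}\delta m^2L\sin^22\theta$. The resulting limit on the sustained
force is sharp at small mixing, and it is approached in the non-adiabatic
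regime, contrary to an earlier conclusion. We also find the exact supremum of
the local force, which is larger by a factor of order $1/\sin2\theta$. The
bounds extend to any number of flavours and allow for the back-reaction of
the medium. We apply them to a type II supernova.
\end{abstract}
\end{titlepage}

The coherent interaction which causes the MSW conversion of neutrinos
\cite{MSW} also acts on the medium. An inhomogeneous neutrino flux exerts on
electrons and nucleons a {\it ponderomotive force} of first order in the Fermi
constant $G_F$ \cite{Pond,Lorentz}. Grasso and Rossi \cite{GR} pointed out that
flavour conversion supplies such an inhomogeneity, and hence a force of its
own. They computed it for two flavours converting adiabatically in a static
medium and argued that this regime gives the largest force. They also
suggested that the feedback of the displaced matter on the oscillations might
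transfer a sizeable energy to the plasma of a supernova (SN).

Related work has since dealt mainly with linear stability. Without mixing,
Bento found a negligible energy transfer to plasma waves \cite{Bento}. With
mixing, unstable modes were found in fluid models of monoenergetic beams in
uniform matter \cite{Haas}. Gradients of flavour coherence were shown to
exchange refractive and kinetic energy within the neutrino gas \cite{FRS}.
On the general limits of matter-enhanced conversion, the closest result is the
minimum width condition of Lunardini and Smirnov \cite{LS}, which gives the
column density needed to convert neutrinos of one energy. The force, however,
depends on how fast a whole spectrum can be converted. To our knowledge its
maximum over density profiles has not been determined.

In this Letter we address that problem without assuming adiabaticity,
stationarity or linear response. We first derive a sum rule for the conversion
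probability, Eq.~(\ref{sumrule}). From it we obtain the largest force that can
be sustained across a layer, Eqs.~(\ref{sustained}) and (\ref{optimal}), and
the profile that realizes it at small mixing. We then find the largest local
force, Eq.~(\ref{peak}), which for two flavours is optimal for every spectrum
and every non-maximal mixing angle. Finally we bound the momentum and the
energy delivered to the matter of a SN.

We keep the geometry of Ref.~\cite{GR}: collisionless, ultrarelativistic
neutrinos stream radially through a spherically symmetric, unpolarized medium.
Its components $i$ have arbitrary densities $n_i(t,r)$ and radial velocities
$u_i(t,r)$. The mean-field interaction is
${\cal L}=-\sum_{a,i}g_{ai}J_a^\mu j_{i\mu}$, where $j_i$ is the matter current
and $J_a$ is the current of $\nu_a$ minus $\bar\nu_a$. The neutrino potentials
are therefore
\begin{equation}\label{pot}
V_a=\sum_i g_{ai}\,n_i\,(1-u_i)~.
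\end{equation}
Collinear neutrinos do not refract each other.

Let $\varrho(E)$ be the flavour density matrix per unit volume and energy,
with the dilution factor $(r_0/r)^2$ removed; $r_0$ is any reference radius.
We describe antineutrinos by negative energies,
$\varrho(-E)\equiv-\bar\varrho(E)^*$. The usual evolution equations \cite{SR}
then take a single form,
\begin{equation}\label{eom}
iD\varrho=[H,\varrho]~,\qquad H=\frac{M}{2E}+{\rm diag}(V_a)~,\qquad
D\equiv\partial_t+\partial_r~,
\end{equation}
where $M$ is the matrix of squared masses. All energy integrals run over the
whole real axis. The currents are
$J_a^\mu=(r_0/r)^2N_a\,(1,\hat{\bf r})$ with $N_a=\int dE\,\varrho_{aa}$.

A particle of type $i$ couples to $A_i^\mu=\sum_ag_{ai}J_a^\mu$ as a charge
couples to an electromagnetic potential, and it feels the corresponding
Lorentz force \cite{Lorentz}. Here $\nabla\times{\bf A}_i=0$, so the force is
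radial and equal to $-DA_i^0$. The derivative of the dilution factor gives the
ordinary ponderomotive force. The remainder is the force due to oscillations,
$(r_0/r)^2f_i$, where
\begin{equation}\label{force}
f_i=-\sum_a g_{ai}\,DN_a~.
\end{equation}
In a stationary state $n_i(r_0/r)^2f_i$ is the force density
${\cal F}_i^{\rm osc}$ of Ref.~\cite{GR}. For three active flavours, or for a
pair $\nu_e-\nu_x$ ($x=\mu,\tau,s$), conservation of $\Tr\varrho$ gives
\begin{equation}\label{force2}
f=-g\,DN_e~,\qquad g=g_{ei}-g_{xi}~.
\end{equation}
We have dropped the index $i$, and we take $g>0$ for definiteness. For
electrons and active flavours $g=\sqrt2G_F$. In other schemes
Eq.~(\ref{force}) is a sum of such terms, and our bounds apply to each.

The spectra will enter only through $w(E)$, the difference between the largest
and the smallest eigenvalue of $\varrho(E)$. It is constant along a ray
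$t-r={\rm const}$, and for a pure $\nu_e$ source it is just the spectrum. We
assume that $w$ is bounded and that $w$ and $w/|E|$ are integrable. Of the
potentials we require only that they be integrable along the ray. They may
thus include any response of the medium to the neutrinos.

\bigskip
{\bf 1.} {\it A sum rule for conversion in arbitrary matter}.\ \
Consider a segment of a ray of length $L$, with evolution operator $U$ and
survival probability $P(E)=|U_{ee}|^2$. Let $m_-^2$ and $m_+^2$ be the
smallest and largest eigenvalues of $M$, and define
\begin{equation}\label{Delta}
\mu_-=M_{ee}-m_-^2~,\quad \mu_+=m_+^2-M_{ee}~,\quad
\Delta=\frac{\mu_+\mu_-}{\mu_++\mu_-}~,\quad \mu=\min\mu_\pm~.
\end{equation}
For two flavours with $\delta m^2>0$ and $\theta\le\pi/4$ one has
$\Delta=\frac14\delta m^2\sin^22\theta$ and $\mu=\delta m^2\sin^2\theta$.

We use the analyticity of $U$ in $x=1/2E$. The method is the one behind the
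bandwidth limits of passive networks and absorbers \cite{Fano} and the trace
identities of inverse scattering \cite{FT}. The amplitude
\begin{equation}
a(x)=U_{ee}(x)\,\exp\Big(i\int V_e\,dr\Big)
\end{equation}
is an entire function, since its Dyson series converges for all complex $x$.
At $x=0$ the Hamiltonian is diagonal. First order perturbation theory then
gives, {\it whatever the profile},
\begin{equation}\label{first}
a(x)=1-iM_{ee}Lx+O(x^2)~.
\end{equation}
If $M$ is replaced by $M-m_\pm^2$, a state vector obeys
$D\|\psi\|^2=2\,{\rm Im}\,x\;\psi^\dagger(M-m_\pm^2)\psi$. Because
$m_-^2\le M\le m_+^2$, the two functions
\begin{equation}
s_+(x)=e^{im_+^2Lx}a(x)~,\qquad s_-(x)=e^{-im_-^2Lx}a(-x)
\end{equation}
satisfy $|s_\pm|\le1$ in the upper half plane. By Eq.~(\ref{first}),
$s_\pm(iy)=1-\mu_\pm Ly+O(y^2)$.

The function $1-\re s_\pm$ is bounded and harmonic, so it equals the Poisson
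integral of its boundary values. The function $\ln|s_\pm|$ is subharmonic and
bounded above, so it does not exceed its Poisson integral \cite{Garnett}.
Thus, for $y>0$,
\begin{align}
1-\re s_\pm(iy)&=\frac y\pi\int\frac{1-\re s_\pm(x)}{x^2+y^2}\,dx~,\\
-\ln|s_\pm(iy)|&\ge\frac y\pi\int\frac{-\ln|s_\pm(x)|}{x^2+y^2}\,dx~.
\end{align}
We divide by $y$ and let $y\to0$. Both integrands are non-negative, and
monotone convergence gives
\begin{equation}\label{two}
\int\frac{1-\re s_\pm}{x^2}\,dx=\pi\mu_\pm L~,\qquad
\int\frac{-\ln|s_\pm|}{x^2}\,dx\le\pi\mu_\pm L~.
\end{equation}

Next we introduce the reference amplitude
\begin{equation}
a_0(x)=p_+e^{-im_+^2Lx}+p_-e^{-im_-^2Lx}~,\qquad
p_\pm=\frac{\mu_\mp}{\mu_++\mu_-}~,
\end{equation}
which for two flavours is the vacuum amplitude. For real $x$,
\begin{equation}\label{algebra}
1-|a|^2+|a-a_0|^2=2\,(1-\re aa_0^*)-(1-|a_0|^2)~.
\end{equation}
We integrate this identity with the weight $dx/x^2$. Since
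$aa_0^*=p_+s_+(x)+p_-s_-(-x)$, Eq.~(\ref{two}) shows that the first term on the
right gives $2\pi L(p_+\mu_++p_-\mu_-)=4\pi L\Delta$. The second is
$1-|a_0|^2=4p_+p_-\sin^2[(\mu_++\mu_-)Lx/2]$ and gives $2\pi L\Delta$. With
$|dE|=dx/2x^2$ we arrive at the sum rule
\begin{equation}\label{sumrule}
\int dE\,\big[1-P(E)\big]=\pi L\Delta-\int dE\,|a-a_0|^2\;\le\;\pi L\Delta~.
\end{equation}
The second relation in (\ref{two}) becomes
\begin{equation}\label{logrule}
\int dE\,\ln\frac1{P(E)}\le\pi L\mu~.
\end{equation}
These are properties of Eq.~(\ref{eom}). Their integrands are non-negative, so
to use them as bounds we need that equation to be physically accurate only at
the energies present in the beam.

For two flavours the bound (\ref{sumrule}) is attained in vacuum at every
mixing angle. {\it Matter can move the conversion from one energy to another,
and between antineutrinos and neutrinos, but it cannot increase its integral.}
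For three flavours the vacuum value of the integral is
$\pi L\sum_{j<k}z_jz_k|\delta m^2_{kj}|$, where $z_k$ is the $\nu_e$ content of
the $k$-th mass state. Taking $z_k=(0.678,\,0.300,\,0.022)$,
$\delta m^2_{21}=7.5\times10^{-5}$ eV$^2$ and
$\delta m^2_{31}=2.5\times10^{-3}$ eV$^2$, the sum is $6.9\times10^{-5}$
eV$^2$, while $\Delta=7.5\times10^{-5}$ eV$^2$. Our constant is then within
about 10\% of the best possible one.

A uniform medium offers an independent check. For two flavours let
$\omega=\delta m^2/2E$ and $V=V_e-V_x$. Up to a multiple of the unit matrix,
\begin{equation}\label{H2}
H=\tfrac12\big[\omega\sin2\theta\;\sigma_1+(V-\omega\cos2\theta)\,\sigma_3\big]~.
\end{equation}
Then $1-P=(\omega/\Omega)^2\sin^22\theta\,\sin^2(\Omega L/2)$, with
$\Omega^2=(\omega-V\cos2\theta)^2+V^2\sin^22\theta$. The $L$-derivative of its
energy integral is
$\Delta\int d\omega\,\sin(\Omega L)/\Omega=\pi\Delta\,J_0(VL\sin2\theta)$.
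Since the Bessel function obeys $J_0\le1$, this agrees with (\ref{sumrule}).

\bigskip
{\bf 2.} {\it Maximal sustained force}.\ \
The mean force along the segment is $\bar f=-g\,\delta N_e/L$, where
$\delta N_e$ is the change of $N_e$. In a stationary state $\bar fL$ is the
potential drop that conversion produces across the layer, and so it controls
the rearrangement of the matter.

Decompose $\varrho$ at the entrance into the element $\varrho_{ee}$, the column
$c=(\varrho_{ae})_{a\ne e}$ and the remaining block $R$. Write the state
$U^\dagger|\nu_e\rangle$ as $(\alpha,\beta)$, so that $|\alpha|^2=P$ and
$\|\beta\|^2=1-P$. Then
\begin{equation}
\delta\varrho_{ee}=\beta^\dagger(R-\varrho_{ee})\beta
+2\,\re(\alpha^*c^\dagger\beta)~.
\end{equation}
Both $\varrho_{ee}$ and the eigenvalues of $R$ lie between the extreme
eigenvalues of $\varrho$. Hence
\begin{equation}\label{drho}
|\delta\varrho_{ee}|\le w\,(1-P)+2\|c\|\sqrt{1-P}~.
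\end{equation}
The sum rule and the Schwarz inequality now give, for any layer,
\begin{equation}\label{sustained}
|\bar f|\le f_{\rm sus}
+2g\Big(\frac{\pi\Delta}{L}\int dE\,\|c\|^2\Big)^{1/2},\qquad
f_{\rm sus}\equiv\pi g\Delta\,w_{\max}~.
\end{equation}
The last term vanishes if the neutrinos enter as flavour eigenstates, as they
do at the source. In general $2\|c\|\le w$, so this term falls at least as
$L^{-1/2}$. Nothing in $f_{\rm sus}$ refers to the density or its gradient.

For $c=0$ we can also account for the depletion of the spectrum in a thick
layer. Write $(z)_+=\max(z,0)$ and $\ln_+z=(\ln z)_+$. For any $\lambda>0$,
\begin{equation}
w\,(1-P)+\lambda\ln P\le(w-\lambda)_+-\lambda\ln_+(w/\lambda)~,
\end{equation}
because the left side is largest at $P=\min(1,\lambda/w)$. We integrate over
$E$, use (\ref{logrule}), and choose $\lambda$ so that the logarithmic terms
cancel. The result is
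\begin{equation}\label{optimal}
|\bar f|\le\frac gL\int dE\,(w-\lambda)_+~,\qquad\mbox{where}\quad
\int dE\,\ln_+\frac w\lambda=\pi L\mu~.
\end{equation}

To see that these bounds are sharp at small mixing, we need the MSW force at
arbitrary adiabaticity. Take two flavours, a $\nu_e$ source with a continuous
spectrum, and a static decreasing density. We describe the profile by its
resonance energy $E_r(r)=\delta m^2\cos2\theta/2V(r)$, assumed continuous, with
a continuous derivative $E_r'>0$ inside the layer. Let
$\epsilon=\sin2\theta\to0$ with $\Delta$ and $E_r(r)$ fixed, which keeps the
degree of adiabaticity fixed. Eq.~(\ref{H2}) reads
\begin{equation}
H=\frac{\Delta}{\epsilon E}\Big[\sigma_1
+\frac{\cos2\theta}{\epsilon}\Big(\frac{E}{E_r}-1\Big)\sigma_3\Big]~.
\end{equation}
This is the small gap limit of a level crossing \cite{LZ,Hagedorn}, and we
recall the argument. Let $r_E$ be the resonance point for the energy $E$, and
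fix a large number $K$. On either side of the interval $|r-r_E|<K\epsilon$, the
angle between the matter eigenbasis and the flavour basis is monotonic and
$O(1/K)$. The moduli of the amplitudes in the eigenbasis change by at most the
total variation of this angle. The flavour probabilities therefore change by
$O(1/K)$ there. Inside the interval we set $r=r_E+\epsilon\xi$. The generator
$\epsilon H$ tends uniformly to the Landau--Zener Hamiltonian
$\kappa\sigma_1-v\xi\sigma_3$, with $\kappa=\Delta/E$ and $v=E_r'\Delta/E^2$,
whose survival probability on the whole line is $\exp(-\pi\kappa^2/v)$.

Letting $\epsilon\to0$ and then $K\to\infty$, we obtain
$P\to\exp[-\pi\Delta/E_r'(r_E)]$ for the energies that have crossed their
resonance, and $P\to1$ for the others. By dominated convergence we may
integrate over the spectrum. The average of the force over any fixed interval
then tends to the average of
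\begin{equation}\label{LZforce}
f(r)=g\,w(E_r)\,E_r'\,\big(1-e^{-\pi\Delta/E_r'}\big)
=\pi g\Delta\,w(E_r)\,\frac{1-e^{-\pi\gamma/2}}{\pi\gamma/2}~.
\end{equation}
Here $\gamma=2h\Delta/E_r$ is the usual adiabaticity parameter and
$h=E_r/E_r'$ is the density scale height.

For $\gamma\gg1$ we get $f=g\,w(E_r)E_r/h$, which is the small angle form of
the result of Ref.~\cite{GR}. However, the last factor in (\ref{LZforce})
decreases strictly with $\gamma$. The force is largest for $\gamma\to0$, and at
the peak of the spectrum it then tends to $f_{\rm sus}$. The adiabatic force is
smaller by the factor $2/\pi\gamma$. In a steep profile each neutrino is less
likely to convert, but more of them meet their resonance per unit length, and
the second effect prevails.

Eq.~(\ref{LZforce}) also yields the best profile of a given thickness. Suppose
that $w>\lambda$ on a single interval $(E_1,E_2)$ with $E_1>0$, as for a thermal
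spectrum. Choose
\begin{equation}\label{profile}
r(E_r)=r_{\rm in}+\frac1{\pi\Delta}\int_{E_1}^{E_r}dE\,\ln\frac{w(E)}\lambda~,
\qquad E_1\le E_r\le E_2~.
\end{equation}
In our limit $\mu\to\Delta$, so this layer has thickness $L$. It gives
$P=\min(1,\lambda/w)$, and thus it attains the bound (\ref{optimal}) for
every $L$.

\bigskip
{\bf 3.} {\it Maximal local force}.\ \
Over a short distance the force can exceed $f_{\rm sus}$ by drawing on flavour
coherence built up earlier. Let $\Pi$ be the projector on $\nu_e$. It commutes
with the potentials, so $D\varrho_{ee}=\Tr(\varrho\,i[M,\Pi])/2E$. The only
non-zero eigenvalues of $i[M,\Pi]$ are $\pm b$, where
$b^2=\sum_{a\ne e}|M_{ae}|^2$. Therefore $|D\varrho_{ee}|\le b\,w/2|E|$, a speed
limit of the Mandelstam--Tamm type \cite{MT}, and
\begin{equation}\label{peak}
|f|\le f_{\rm peak}\equiv g\,b\int dE\,\frac{w(E)}{2|E|}~.
\end{equation}
For two flavours $b=\frac12\delta m^2\sin2\theta$.

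One might expect (\ref{peak}) to be a large overestimate for a broad spectrum.
It requires all energies to reach maximal coherence at the same point with the
right phase. We now show that, {\it for two flavours with $0<\theta<\pi/4$ and
any flavour-diagonal source, $f_{\rm peak}$ is exactly the supremum of the force
over static profiles $V\ge0$.} We adapt the polynomial method of Li and Khaneja
for steering spin ensembles \cite{LK}, together with refocusing by a pair of
adiabatic passages, known from magnetic resonance \cite{Conolly}.

Let $B$ be a compact set of values of $\omega$, of either sign, with
$0\notin B$. Let ${\cal G}$ be the set of uniform limits on $B$ of the
evolution operators $U(\omega)$ that (\ref{H2}) generates with piecewise
constant $V\ge0$. Layers can be stacked, so ${\cal G}$ is closed under
products. Call a continuous Hermitian traceless matrix $X(\omega)$
{\it available} if $e^{-itX}\in{\cal G}$ for all $t\ge0$. Uniform limits of
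available matrices are available. So are their positive combinations, by the
Trotter formula. If $\pm X$ and $\pm Y$ are available, the group commutator
formula shows that $\pm i[X,Y]$ are available too.

First, $\sigma_3=\lim_{V\to\infty}2H/V$ is available. Since $e^{-it\sigma_3}$
is periodic, so is $-\sigma_3$. It follows that negative values of $V$ may be
used, and that rotations about the third axis preserve availability. Adding the
vacuum Hamiltonian to its image under a rotation by $\pi$, we find that
$-\omega\sigma_3$ is available, because $\cos2\theta>0$.

The next step is to reverse this sign. Sweep $V$ linearly from $V_0$ to $-V_0$.
The gap is at least $\sin2\theta\,\min_B|\omega|>0$, so the adiabatic theorem
holds uniformly on $B$. For large $V_0$ the eigenstates at both ends are close
to flavour states, and the sweep interchanges them. Taking $V_0$ large and then
the sweep slow, we obtain an element of ${\cal G}$ as close as we wish to an
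off-diagonal $SU(2)$ matrix $S(\omega)$. Whatever its phases, such a matrix
obeys $S^2=-1$ and $S\sigma_3=-\sigma_3S$, so that
\begin{equation}
S\,e^{it\omega\sigma_3}\,S=-e^{-it\omega\sigma_3}~.
\end{equation}
As $-1=e^{-i\pi\sigma_3}$ belongs to ${\cal G}$, the matrix $+\omega\sigma_3$ is
available.

We can now cancel the diagonal part of the vacuum Hamiltonian and rotate what
remains. This makes $\pm\omega\sigma_1$ and $\pm\omega\sigma_2$ available.
Repeated commutators give $\pm\omega^k\sigma_j$ for all $k\ge1$ and $j=1,2,3$.
Since $0\notin B$, polynomials without a constant term are dense among the
continuous functions on $B$. Hence $\exp[-i\phi(\omega)\sigma_1/2]\in{\cal G}$
for every continuous real function $\phi$.

This operator turns $\sigma_3$ into $\sigma_3\cos\phi-\sigma_2\sin\phi$. At the
exit of the layer the modes in $B$ therefore contribute to the force
\begin{equation}
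\frac g2\,\sin2\theta\int_{\omega\in B} dE\;\omega\,
(\varrho_{ee}-\varrho_{xx})_{\rm in}\,\sin\phi(\omega)~.
\end{equation}
We let $\sin\phi$ approximate the sign of
$\omega(\varrho_{ee}-\varrho_{xx})_{\rm in}$, and we enlarge $B$ until the
remaining part of the integral in (\ref{peak}) is as small as we wish. Since
$|\varrho_{ee}-\varrho_{xx}|_{\rm in}=w$, the force approaches $f_{\rm peak}$.
This completes the proof.

The layer acts as a flavour echo. For a Fermi--Dirac $\nu_e$ spectrum with zero
chemical potential and number density $n_\nu$, one has
$w_{\max}=0.84\,n_\nu/\langle E\rangle$ and
$\langle E^{-1}\rangle=1.44/\langle E\rangle$, so that
\begin{equation}
f_{\rm peak}/f_{\rm sus}=0.54/\sin2\theta~.
\end{equation}
The largest local force thus exceeds the adiabatic one by a factor of order
$\gamma/\sin2\theta$. The required profiles are long and finely structured, and
we do not expect them in a star. Their role is to show that (\ref{peak}) cannot
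be improved without assumptions on the medium.

\bigskip
{\bf 4.} {\it Momentum and energy transfer in a supernova}.\ \
The total force obeys a simple identity. Eq.~(\ref{eom}) implies
$\Tr(H\,D\varrho)=0$. Together with (\ref{pot}) and (\ref{force}), this gives
\begin{equation}\label{thrust}
\sum_in_i(1-u_i)f_i=-\sum_aV_a\,DN_a=D\int dE\,\frac{\Tr(M\varrho)}{2E}~.
\end{equation}
In a static medium the radial momentum delivered by the oscillation force, per
neutrino, is therefore the change of $\langle m^2\rangle/2E$. For a $\nu_e$ it
lies between $-\mu_-/2E$ and $\mu_+/2E$, independently of $G_F$ and of the
density. The upper end is reached by complete conversion into the heaviest
state. Adiabatic conversion thus maximizes the total thrust, although it does
not maximize the force on a particle.

Consider the most favourable case of Ref.~\cite{GR}, namely $\nu_e-\nu_s$
conversion with $\delta m^2=1$ eV$^2$, $\sin^22\theta=10^{-2}$ and
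$\langle E\rangle=10$ MeV at $r_0=150$ km. For a luminosity of $10^{52}$ erg/s
we have $n_\nu=7.4\times10^{30}$ cm$^{-3}$ and
$\sqrt2G_Fn_\nu=9.3\times10^{-7}$ eV. The coupling $|g|$ is at most
$\sqrt2G_F$, both for each species and per baryon of neutral matter. With the
thermal spectrum used above,
\begin{equation}
f_{\rm sus}\lesssim3\times10^{-11}~{\rm eV/cm}~,\qquad
f_{\rm peak}\lesssim1.7\times10^{-10}~{\rm eV/cm}~.
\end{equation}
Even if the peak force acted for a full 0.1 s, its impulse per baryon would
correspond to a velocity below 20 cm/s. An equal $\bar\nu_e$ flux could at most
double this. The velocities of order $10^2$ km/s quoted in Ref.~\cite{GR} lie
more than five orders of magnitude above this limit. For the three known
flavours $b=3.7\times10^{-4}$ eV$^2$, and $f_{\rm peak}$ is smaller by a further
factor of about 140.

We turn to the energy transfer. The force does work at the rate
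$(r_0/r)^2\sum_in_iu_if_i$ per unit volume. We integrate this over space and
time, one ray after another, and use (\ref{peak}). Since $w$ does not exceed
the sum of the spectra, the work $W$ and the total emitted neutrino energy
${\cal E}_\nu$ satisfy
\begin{equation}\label{work}
\frac{|W|}{{\cal E}_\nu}\le
\frac{G_F\,b\,{\cal N}}{\sqrt2}\,\frac{\langle E^{-1}\rangle}{\langle E\rangle}
\simeq5\times10^{-5}\,\frac{b}{{\rm eV}^2}\,
\frac{{\cal N}}{10^{42}\,{\rm cm}^{-2}}
\left(\frac{10~{\rm MeV}}{\langle E\rangle}\right)^2 .
\end{equation}
Here ${\cal N}$ is the largest value of $\int dr\sum_in_i|u_i|$ on a ray, and
the averages are over the physical energies of all emitted particles. As
$|u_i|\le1$, ${\cal N}$ is at most the column density. For comparison, the
profile $n_e=10^{34}(100~{\rm km}/r)^3$ cm$^{-3}$ used in Ref.~\cite{GR} has an
electron column of $5\times10^{40}$ cm$^{-2}$ beyond 100 km. Even with
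${\cal N}=10^{42}$ cm$^{-2}$, the fraction (\ref{work}) is below
$2\times10^{-8}$ for the known flavours and below $3\times10^{-6}$ in the
sterile example. We have used no equation of motion for the medium. The bound
therefore covers radial sound waves, plasma waves and shocks of any amplitude,
including the non-linear stage of any radial instability.

The scope of these results is set by the geometry. The sum rules hold on any
trajectory on which the potentials are flavour-diagonal and independent of
energy. The bounds on the force and on the work also use radial streaming and
spherical symmetry. They do not cover the nearly transverse modes of
Ref.~\cite{Haas}, or the collective conversion of crossing neutrino beams near
the neutrinosphere \cite{FRS,Fiorillo}. We have proved the force bounds optimal
for two flavours only: $f_{\rm peak}$ at any non-maximal mixing, and
$f_{\rm sus}$ and (\ref{optimal}) at small mixing.

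In conclusion, the force driven by neutrino conversion is limited by the
neutrino masses, mixings and spectra alone, however the matter is arranged or
responds. Its sustained value scales as $\delta m^2\sin^22\theta$ and its peak
value as $\delta m^2\sin2\theta$. For radially streaming SN neutrinos with the
known masses, or with an eV-scale sterile state, both are too small to affect
the explosion.

\begin{thebibliography}{99}

\bibitem{MSW} L.~Wolfenstein, Phys. Rev. D {\bf 17} (1978) 2369;
S.P.~Mikheyev and A.Yu.~Smirnov, Sov. J. Nucl. Phys. {\bf 42} (1985) 913.

\bibitem{Pond} R.~Bingham, J.M.~Dawson, J.J.~Su and H.A.~Bethe,
Phys. Lett. A {\bf 193} (1994) 279;
S.J.~Hardy and D.B.~Melrose, Phys. Rev. D {\bf 54} (1996) 6491;
L.O.~Silva {\it et al.}, Phys. Rev. E {\bf 59} (1999) 2273.

\bibitem{Lorentz} L.~Bento, Phys. Rev. D {\bf 61} (2000) 013004;
A.J.~Brizard, H.~Murayama and J.S.~Wurtele, Phys. Rev. E {\bf 61} (2000) 4410.

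\bibitem{GR} D.~Grasso and A.~Rossi, {\it Macroscopic Forces driven by Resonant
Neutrino Conversion}, hep-ph/9910473.

\bibitem{Bento} L.~Bento, {\it Instabilities in neutrino-plasma density waves},
hep-ph/0101054.

\bibitem{Haas} F.~Haas, K.A.~Pascoal and J.T.~Mendon\c{c}a, arXiv:1701.01681;
see also arXiv:1404.3436 and arXiv:1712.05345.

\bibitem{FRS} D.F.G.~Fiorillo, G.G.~Raffelt and G.~Sigl, arXiv:2401.05278.

\bibitem{LS} C.~Lunardini and A.Yu.~Smirnov, {\it The minimum width condition
for neutrino conversion in matter}, hep-ph/0002152.

\bibitem{SR} G.~Sigl and G.~Raffelt, Nucl. Phys. B {\bf 406} (1993) 423.

\bibitem{Fano} R.M.~Fano, J. Franklin Inst. {\bf 249} (1950) 57;
K.N.~Rozanov, IEEE Trans. Antennas Propag. {\bf 48} (2000) 1230.

\bibitem{FT} L.D.~Faddeev and L.A.~Takhtajan, {\it Hamiltonian Methods in the
Theory of Solitons} (Springer, 1987).

\bibitem{Garnett} J.B.~Garnett, {\it Bounded Analytic Functions} (Academic
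Press, 1981), Chapters I and II.

\bibitem{LZ} C.~Zener, Proc. Roy. Soc. A {\bf 137} (1932) 696. For neutrinos see
W.C.~Haxton, Phys. Rev. Lett. {\bf 57} (1986) 1271;
S.J.~Parke, Phys. Rev. Lett. {\bf 57} (1986) 1275.

\bibitem{Hagedorn} G.A.~Hagedorn, Commun. Math. Phys. {\bf 136} (1991) 433.

\bibitem{MT} L.~Mandelstam and I.~Tamm, J. Phys. (USSR) {\bf 9} (1945) 249.

\bibitem{LK} J.-S.~Li and N.~Khaneja, quant-ph/0510012.

\bibitem{Conolly} S.~Conolly, G.~Glover, D.~Nishimura and A.~Macovski,
Magn. Reson. Med. {\bf 18} (1991) 28.

\bibitem{Fiorillo} D.F.G.~Fiorillo, {\it Collective flavor conversion in dense
neutrino plasmas}, arXiv:2609.19256.

\end{thebibliography}
\end{document}
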